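\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ibar}{\overline{I}}
\newcommand{\vh}{\hat{v}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{remark}{\noindent\refstepcounter{theorem}{\bf
Remark \thesection.\arabic{theorem}} }{}

\numberwithin{equation}{section}
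\numberwithin{theorem}{section}

\title{Indices of inseparability and refined ramification
breaks in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $K$ be a local field of either characteristic with
perfect residue field of characteristic $p$, and let $L/K$
be a totally ramified $(\Z/p\Z)^n$-extension whose only
ramification break is $b$.  For $n=2$, $p>2$, and $K$ a
finite extension of $\Q_p(\zeta_p)$, Keating showed that the
refined break is $b_*=i_1-p^2b+pb+b$ unless the index of
inseparability $i_1$ equals $p^2b-pb$.  We extend this to a
formula for all $n$ refined breaks in terms of the indices of
inseparability, with no restriction on $n$, $p$, or $K$.  The
formula holds under a numerical condition on the indices
which is Keating's condition when $n=2$, and which we show
cannot be weakened.  We also compute $b_*$, and all refined
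breaks less than $pb$, from an Eisenstein polynomial for
$L/K$, with no condition on the indices.
\end{abstract}

\section{Introduction}

Let $K$ be a complete discretely valued field whose residue
field $k$ is perfect of characteristic $p$.  Let $n\ge2$ and
let $L/K$ be a totally ramified $(\Z/p\Z)^n$-extension whose
only ramification break is $b$.  Two families of invariants
can stand in for the $n-1$ breaks that $L/K$ lacks.  One
consists of the indices of inseparability $i_0,\dots,i_n$ of
Fried \cite{fried} and Heiermann \cite{heier}.  The other
consists of the refined breaks of Byott and Elder
\cite{new,necessity}, which measure how certain elements of
the group ring shift valuations on $L$.  We use the
``smallest-shift'' version of these breaks, which was
defined in characteristic $p$ by Elder and Keating \cite{EK}
and involves no choices.  Counted with multiplicity there are
$n$ of them, $b=b_0<b_1\le\dots\le b_{n-1}$.  For $n=2$ the
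break $b_1$ is the invariant $b_*$ of \cite{necessity,keat}.

     Keating \cite{keat} found a relation between the two
families.  He proved that
\begin{equation} \label{keating}
b_*=i_1-p^2b+pb+b
\end{equation}
if $n=2$, $p>2$, $K$ is a finite extension of
$\Q_p(\zeta_p)$, and $i_1\not=p^2b-pb$.  His proof uses the
Kummer pairing to compare the formula for $b_*$ in
\cite{necessity} with a description of $i_1$ by norm groups.
In characteristic $p$ the two families have been studied
separately by means of Artin-Schreier equations.  The indices
are treated in \cite{elem}, and the refined breaks are
computed in \cite{EK} for a class of extensions which
includes all those with $n=2$.

     In this paper we find the form that (\ref{keating})
takes for arbitrary $n$, $p$, and $K$.  For $0\le j\le n$ set
\begin{equation} \label{T}
T_j(r)=p^jr+i_j-i_0.
\end{equation}
By a {\em word} we mean a finite, possibly empty, sequence
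$w=(j_1,\dots,j_t)$ of elements of $\{1,\dots,n-1\}$.  We put
$|w|=j_1+\dots+j_t$, and we define the {\em value} of $w$ to
be $\beta(w)=T_{j_1}\circ\dots\circ T_{j_t}(b)$.  For
$m\in\Z/n\Z$ let
\begin{equation} \label{B}
B_m=\min\{\beta(w):|w|\equiv m\pmod{n}\}.
\end{equation}
Say that $w$ is {\em optimal} if $\beta(w)=B_{|w|}$, and that
the indices of $L/K$ are {\em tie-free} if no integer prime
to $p$ is the value of two different optimal words.  Our main
result, Theorem~\ref{main}, is that {\em if the indices are
tie-free then the refined breaks of $L/K$ are
$B_0,\dots,B_{n-1}$, in some order}.  The theorem also shows
that the hypothesis is sharp: if it fails and $k$ is
algebraically closed, then the conclusion fails for some
extension of $K$ with the same indices.  For $n=2$ the
indices are tie-free exactly when $i_1\not=p^2b-pb$, and
$B_1$ is the right side of (\ref{keating}).

     When there are ties the indices need not determine the
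refined breaks.  Nevertheless, Theorem~\ref{small} computes
$b_1$, and every refined break less than $pb$, from the
minimum polynomial of any uniformizer of $L$.  For $n=2$ this
covers all extensions, including those with $i_1=p^2b-pb$
(Corollary~\ref{ranktwo}).  For the breaks beyond $pb$ we do
not obtain a general closed formula in the presence of ties.
However, if $i_j\not=p^nb-p^jb$ for $0<j<n$ then
Theorem~\ref{criterion} shows that the $B_m$ are lower
bounds, and decides when they are all attained.

     Our method is to regard the coefficients in the
expansion of $\sigma(\pi)/\pi$, for $\pi$ a uniformizer of
$L$, as polynomial functions of $\sigma\in\Gal(L/K)$.  The
main difficulty is to show that the square of the
augmentation ideal cannot be used to increase the shift of an
operator beyond its expected value.  For this we use a fact
from the theory of rank varieties \cite{carl,FP}.  In order
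to apply it in characteristic 0 we approximate the action of
a suitable subgroup of $\Gal(L/K)$ by an action in
characteristic $p$, following an idea of Krasner and Deligne
\cite{del}.
\\[\medskipamount]
{\bf \large Notation}
\\[\smallskipamount]
$G=\Gal(L/K)$, $V=k\otimes_{\Fp}G$, and
$V^*=\Hom(G,k)=$ dual of $V$. \\
$v=$ normalized valuation on $L$, and $v_p=$ $p$-adic
valuation on $\Z$. \\
$\OO_L=$ valuation ring of $L$, with maximal ideal $\M_L$. \\
$\pi,\pi_K=$ uniformizers for $L$, $K$. \\
$e=$ absolute ramification index of $K$, and $E=v(p)=p^ne$.
If $\ch(K)=p$ then $e=E=\infty$, and we set $0\cdot E=0$. \\
$R=$ Witt ring $W(k)\subset K$ if $\ch(K)=0$, and
$R=k\subset K$ if $\ch(K)=p$. \\
$I,\Ibar=$ augmentation ideals of $R[G]$, $k[G]$. \\
$N=p^{n-1}b$. \\
$S=\{j:0<j<n,\;i_j<i_{j-1}\}$.

\section{Polynomial functions and truncated exponentiation}

In this section we collect some facts about $k[G]$ and its
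dual, the algebra of functions $G\ra k$.  We write
$\langle\lambda,\phi\rangle=\sum\lambda_{\sigma}\phi(\sigma)$
for $\lambda=\sum\lambda_{\sigma}\sigma\in k[G]$.  Elements
of $R[G]$ are paired with functions through their images in
$k[G]$.

     Let $\sigma_1,\dots,\sigma_n$ be a basis for $G$ and let
$y_1,\dots,y_n\in V^*$ be the dual basis.  The elements
$\prod(\sigma_i-1)^{\alpha_i}$ and the functions
$\prod\binom{y_i}{\alpha_i}$, with $0\le\alpha_i<p$, form
dual bases.  Hence $V^*$ generates the algebra of functions,
and for $\kappa\le p$ the ideal $\Ibar^{\kappa}$ is the
annihilator of the products of fewer than $\kappa$ elements
of $V^*$ (including the empty product).  The {\em linear
part} of an element $\lambda$ of $I$ or $\Ibar$ is the
$a\in V$ such that $\langle\lambda,\chi\rangle=\chi(a)$ for
all $\chi\in V^*$.

     For $a=\sum a_i\otimes\sigma_i\in V$ we use the
truncated powers of \cite{new} to define
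\[\Theta_a=\prod_{i=1}^n\sigma_i^{[a_i]}\in1+I,\qquad
\sigma_i^{[a_i]}=\sum_{h=0}^{p-1}\binom{a_i}{h}(\sigma_i-1)^h,\]
where $a_i$ is identified with its Teichm\"uller
representative.  The dual bases show that pairing with
$\Theta_a$ evaluates a polynomial of degree less than $p$ in
$y_1,\dots,y_n$ at $a$.  Thus
\begin{equation} \label{eval}
\langle\Theta_a,\chi_1\cdots\chi_d\rangle
=\chi_1(a)\cdots\chi_d(a)\qquad(\chi_i\in V^*,\;0\le d<p).
\end{equation}

     A {\em $p$-filtration} is an increasing sequence
$D=(D_r)_{r\ge0}$ of subspaces of $V^*$ such that $D_0=0$,
$D_r=V^*$ for large $r$, and $\chi^p\in D_{pr}$ for all
$\chi\in D_r$.  Let $\A_r(D)$ be the span of the nonempty
products $\chi_1\cdots\chi_d$ with $\chi_i\in D_{s_i}$ and
$\sum s_i\le r$.  Then $\A_r(D)\A_s(D)\subset\A_{r+s}(D)$.
Choose a basis $\chi_1,\dots,\chi_n$ for $V^*$ and integers
$r_i$ such that each $D_r$ is spanned by the $\chi_i$ with
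$r_i\le r$.  We give the monomial
$\chi^{\alpha}=\prod\chi_i^{\alpha_i}$ the {\em weight}
$\sum\alpha_ir_i$, and we call it {\em reduced} if
$\alpha_i<p$ for all $i$.

\begin{lemma} \label{mono}
Let $D$ be a $p$-filtration.

(a) The reduced monomials form a basis for the functions
$G\ra k$.  The nonconstant ones of weight at most $r$ form a
basis for $\A_r(D)$.  In particular, $\A_r(D)\cap V^*=D_r$.

(b) If $a\in D_r^{\perp}$ then there is
$\Theta\in\Theta_a+I^p$ such that $\Theta-1$ annihilates
$\A_r(D)$.
\end{lemma}

\proof Replacing $\chi_i^p\in V^*$ by its expansion in terms
of $\chi_1,\dots,\chi_n$ lowers the degree of a monomial and
does not raise its weight.  Since there are $p^n$ reduced
monomials, (a) follows.  By (a) there is $\Theta'\in k[G]$
with $\langle\Theta',\chi^{\alpha}\rangle
=\prod\chi_i(a)^{\alpha_i}$ for all reduced $\chi^{\alpha}$.
Then $\Theta'-1$ annihilates $\A_r(D)$.  By (\ref{eval}),
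$\Theta'$ is congruent modulo $\Ibar^p$ to the image of
$\Theta_a$, so it lifts to an element of $\Theta_a+I^p$.
\qed \medskip

     The next lemma is known from Carlson's theory of rank
varieties \cite{carl}.  We include a proof, which follows the
method of Friedlander and Pevtsova \cite[\S2]{FP}.

\begin{lemma} \label{carlson}
Let $H\le G$ have order $p^d>1$ and let $\Ibar_H$ be the
augmentation ideal of $k[H]$.  If $\mu\in\Ibar_H^2$ then
$\dim_k\mu k[H]<p^d-p^{d-1}$.
\end{lemma}

\proof Every $\alpha\in\Ibar_H$ satisfies $\alpha^p=0$.  Call
$\alpha$ free if all its Jordan blocks on $k[H]$ have size
$p$.  This is equivalent to each of the conditions
$\dim\alpha k[H]\ge p^d-p^{d-1}$,
$\ker\alpha=\im\,\alpha^{p-1}$, and
$\ker\alpha^{p-1}=\im\,\alpha$.  Since 0 is not free, it is
enough to show that if $\alpha$ is free and
$\eta=\beta\gamma$ with $\beta,\gamma\in\Ibar_H$ then
$\alpha+\eta$ is free.  Put $\nu=(\alpha+\eta)^{p-1}$ and
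$q=\sum_{i=0}^{p-2}\alpha^{p-2-i}(-\eta)^i$, so that
\[\nu=\alpha q+\eta^{p-1}=\alpha^{p-1}-\eta q.\]
Suppose $(\alpha+\eta)u=0$ and $\alpha u=\nu u'$.  Then
$y=u-qu'$ satisfies $\alpha y=\eta^{p-1}u'$ and
$\eta y=-\alpha^{p-1}u'$.  We can successively solve
\begin{alignat*}{2}
\beta y&=\alpha^{p-1}u_1,&\qquad u'+\gamma u_1&=\alpha u_2, \\
y-\eta^{p-1}u_2&=\alpha^{p-1}u_3,&u_1-\beta u_3&=\alpha u_4,
\end{alignat*}
because the four left sides are killed by $\alpha$,
$\alpha^{p-1}$, $\alpha$, $\alpha^{p-1}$ respectively.  With
$u_5=u_2-\gamma u_4$ we get $u'=\alpha u_5-\eta u_3$ and
$y=\eta^{p-1}u_5+\alpha^{p-1}u_3$.  Hence
$u=y+qu'=\nu(u_3+u_5)$.  Thus the nilpotent operator $\alpha$
is injective on $\ker(\alpha+\eta)/\im\,\nu$, and this
quotient is zero. \qed

\section{The invariants of $L/K$}

In this section we define the refined breaks and attach a
$p$-filtration to $L/K$.  We then define the indices of
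inseparability and relate them to an equation satisfied by
the conjugates of $\pi$.  Since $n\ge2$, the standard
restrictions on the break of a cyclic extension of degree $p$
\cite[III,\,\S2]{FV} give $p\nmid b$ and $b<pe/(p-1)$.  Hence
\begin{equation} \label{E}
E>(p-1)p^{n-1}b\ge N.
\end{equation}
For integers $s\le E$ we identify $\OO_L/\M_L^s$ with
$k[\pi]/(\pi^s)$.  The group $G$ acts $k$-linearly on this
ring.

     For $\lambda\in R[G]$ let
$\vh(\lambda)=\min\{v(\lambda y)-v(y):y\in L^{\times}\}$.
Then $\vh(\lambda\lambda')\ge\vh(\lambda)+\vh(\lambda')$, and
$\vh\ge b$ on $I$.  Fix $2\le\kappa\le p$ and set
\[V_r=\{a\in V:\vh(\Theta-1)\ge r\text{ for some }
\Theta\in\Theta_a+I^{\kappa}\}.\]
As in \cite[\S2]{EK}, we say that $r$ is a {\em refined
break} if $V_r\not=V_{r+1}$; its multiplicity is
$\dim V_r/V_{r+1}$.  Corollary~\ref{dual} will show that
$V_r$ is a subspace of $V$ which depends neither on $\kappa$
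nor on the basis for $G$.

     For $\sigma\in G$ set $x(\sigma)=\sigma(\pi)/\pi-1$.
Define functions $\phi_s^{(m)}:G\ra k$ for $m\ge1$ and
$s\le N$ by
\[x(\sigma)^m\equiv\sum_{s\le N}\phi_s^{(m)}(\sigma)\pi^s
\pmod{\M_L^{N+1}},\]
and write $\phi_s=\phi_s^{(1)}$.  Note that $\phi_s^{(m)}=0$
for $s<mb$.  For $r\le N$ let $\F_r$ be the span of the
$\phi_s^{(m)}$ with $m\ge1$ and $s\le r$.  Let
$\lambda=\sum\lambda_{\sigma}\sigma\in I$.  We can compute
$\vh(\lambda)$ on the powers of $\pi$, and
$\lambda(\pi^m)=\pi^m\sum\lambda_{\sigma}(1+x(\sigma))^m$.
Therefore
\begin{equation} \label{shift}
\vh(\lambda)>r\iff\langle\lambda,\F_r\rangle=0
\qquad(\lambda\in I,\;r\le N).
\end{equation}

     The function $\phi_b$ is an injective homomorphism.  Set
$\ell_m=\phi_b^{p^m}$ for $m\ge0$.  A nonzero polynomial of
degree at most $p^{n-1}$ cannot vanish on $\phi_b(G)$, so
$\ell_0,\dots,\ell_{n-1}$ is a basis for $V^*$.  From now on
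we let
\[D_r=\F_r\cap V^*\quad(r\le N),\qquad D_r=V^*\quad(r>N).\]
Since $(\phi_s^{(m)})^p=\phi_{ps}^{(pm)}$ for $ps\le N$, this
is a $p$-filtration.  We write $\A_r=\A_r(D)$.  We have
$D_{b-1}=0$, $D_b=k\ell_0$, and
\begin{equation} \label{ell}
\ell_0,\dots,\ell_j\in D_{p^jb}\qquad(0\le j<n).
\end{equation}
In particular, $D_N=V^*$.  The elements of $\F_r+V^*$ vanish
at the identity of $G$.  Hence linear algebra and
(\ref{shift}) show that for $r\le N$,
\begin{equation} \label{perp}
D_r^{\perp}=\{\text{linear parts of the }\lambda\in I
\text{ with }\vh(\lambda)>r\}.
\end{equation}

     We turn to the indices of inseparability.  Write
\begin{equation} \label{expand}
\pi_K=\sum_{h\ge0}c_h\pi^{h+p^n},
\end{equation}
where each $c_h$ is a Teichm\"uller representative.  For
$0\le j\le n$ define
\begin{align*}
i_j^*&=\min\{h:c_h\not=0,\;v_p(h+p^n)\le j\}, \\
i_j&=\min\{i_{j'}^*+(j'-j)E:j\le j'\le n\}.
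\end{align*}
Then $0=i_n<i_{n-1}\le\dots\le i_0$, and the $i_j$ are
independent of the uniformizers \cite[Th.\,7.1]{heier}.  Set
\[f(X)=\sum_{h\ge0}c_h\pi^h\bigl((1+X)^{h+p^n}-1\bigr)
=\sum_{m\ge1}f_mX^m.\]
Applying $\sigma$ to (\ref{expand}) gives $f(x(\sigma))=0$.
Since $f(X)\equiv c_0X^{p^n}\pmod{\M_L}$, the Weierstrass
preparation theorem gives $U(X)\in\OO_L[[X]]^{\times}$ with
\begin{equation} \label{prep}
U(X)f(X)=\prod_{\sigma\in G}(X-x(\sigma)).
\end{equation}
The following lemma is in essence contained in \cite{heier}.
We give the proof because we will need its details.

\begin{lemma} \label{fm}
(a) If $j=\min\{v_p(m),n\}$ then $v(f_m)\ge i_j$.

(b) If $j\in S\cup\{0,n\}$ then $v(f_{p^j})=i_j$ and
$p^j\mid i_j$.

(c) We have $i_0=(p^n-1)b$ and $i_j\ge(p^n-p^j)b$ for
$0\le j\le n$.
\end{lemma}

\proof We have $f_m=\sum_hc_h\binom{h+p^n}{m}\pi^h$.  Consider
a term with $c_h\not=0$ and put $j'=\min\{v_p(h+p^n),n\}$.
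The identity $\binom{a}{m}=\frac{a}{m}\binom{a-1}{m-1}$ shows
that this term has valuation at least
$h+\max\{0,j'-j\}E\ge i_j$.  This proves (a).  By
(\ref{prep}) we have $v(f_m)\ge(p^n-m)b$, with equality for
$m=1$.  In particular the $i_j$ are finite.

     Now let $m=p^j$ with $j$ as in (b).  If $j'<j$ then
$h\ge i_{j-1}>i_j$.  If $j\le j'<n$ then the term has
valuation exactly $h+(j'-j)E$, since
$p\nmid\binom{a-1}{p^j-1}$ when $p^j\mid a$.  If this number
is finite then its $p$-adic valuation is $j'$.  Among the
terms with $j'=n$, the one with $h=0$ has valuation $(n-j)E$,
which is infinite or divisible by $p^n$, and the other
nonzero ones have larger valuation.  Choose $j''\ge j$ with
$i_j=i_{j''}^*+(j''-j)E$.  The term with $h=i_{j''}^*$ has
$j\le j'\le j''$, so its valuation is $i_j$.  By the
preceding remarks it is the only term with this valuation.
This proves (b), and (c) follows from (b) by induction on
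$j$. \qed \medskip

     It will be convenient to rescale $f$ by setting
\begin{equation} \label{Phi}
\Phi(Z)=\pi^{-p^nb}f(\pi^bZ)=\sum_{m\ge1}\Phi_mZ^m,\qquad
z(\sigma)=\pi^{-b}x(\sigma).
\end{equation}
Then $\Phi(z(\sigma))=0$.  By Lemma~\ref{fm} we have
$v(\Phi_m)\ge(m-p^j)b\ge0$, where $j=\min\{v_p(m),n\}$.  By
(\ref{prep}) the reduction of $\Phi$ modulo $\M_L$ is a
nonzero multiple of $\prod_{\sigma}(Z-\ell_0(\sigma))$.
Lemma~\ref{fm} and these remarks do not use the assumption
$n\ge2$, so they apply to $L/L^H$ for each nontrivial
$H\le G$.

\section{Approximation in characteristic $p$}

In this section we show that $\phi_r$ is a polynomial of
weight at most $r$ with respect to $D$.  We begin by
transferring the action of a subgroup of $G$ to
characteristic $p$.

\begin{lemma} \label{model}
Suppose $\ch(K)=0$.  Let $H\le G$ have order $p^d>1$ and set
$M_d=E-(p^d-p^{d-1})b$.  There is a faithful action of $H$ on
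$k((t))$ by $k$-automorphisms such that for all $\sigma\in H$
the elements $\sigma(t)/t-1$ and $x(\sigma)$ correspond under
$k[t]/(t^{b+M_d})\cong\OO_L/\M_L^{b+M_d}$.
\end{lemma}

\proof Note that $M_d>0$ and $b+M_d\le E$.  In this proof
$c_h$ and $\Phi$ refer to the extension $L/L^H$.  Thus
\[\Phi(Z)=\sum_{h\ge0,\;m\ge1}c_h\binom{h+p^d}{m}
\pi^{h+mb-p^db}Z^m.\]
Consider a nonzero term.  Let $j=\min\{v_p(h+p^d),d\}$ and let
$\nu$ be the $p$-adic valuation of the binomial coefficient.
Then $m\ge p^{j-\nu}$, and $h\ge(p^d-p^j)b$ by
Lemma~\ref{fm}(c).  Hence the coefficient of this term has
valuation at least $\nu E-(p^j-p^{j-\nu})b\ge\nu M_d$.
Define $\tilde{\Phi}$ by the same formula over $k((t))$, with
$t$ in place of $\pi$ and the residue $\overline{c}_h$ in
place of $c_h$.  Only the terms with $\nu=0$ survive.
Therefore the coefficients of $\tilde{\Phi}$ lie in $k[[t]]$,
tend to 0, and agree with those of $\Phi$ modulo $t^{M_d}$.

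     By Hensel's lemma, for each $\sigma\in H$ the series
$\tilde{\Phi}$ has a unique root
$\tilde{z}(\sigma)\in k[[t]]$ with constant term
$\ell_0(\sigma)$, and this root agrees with $z(\sigma)$
modulo $t^{M_d}$.  The $p^d$ automorphisms
$\tilde{\sigma}:t\mapsto t(1+t^b\tilde{z}(\sigma))$ of
$k((t))$ fix $y=\sum\overline{c}_ht^{h+p^d}$.  Since
$[k((t)):k((y))]=p^d$, they form a group.  The map
$\tilde{\sigma}\mapsto\ell_0(\sigma)$ is an isomorphism from
this group onto $\ell_0(H)$.  Hence
$\sigma\mapsto\tilde{\sigma}$ is an isomorphism. \qed

\begin{prop} \label{key}
For $r\le N$ we have $\F_r\subset\A_r$.
\end{prop}

\proof It suffices to show by induction that $\phi_r\in\A_r$.
This is clear for $r\le b$.  Let $r>b$ and assume that
$\phi_s\in\A_s$ for $s<r$.  Then
\begin{equation} \label{others}
\phi_s^{(m)}\in\A_s\quad\text{for all $s\le r$ and $m\ge1$
with $(s,m)\not=(r,1)$.}
\end{equation}
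By expanding $\sigma(\tau(\pi))$ we get
\[x(\sigma\tau)-x(\sigma)-x(\tau)\equiv\sum_s\phi_s(\tau)\pi^s
\bigl((1+x(\sigma))^{s+1}-1\bigr)\pmod{\M_L^{N+1}}.\]
Hence the function
$\phi_r(\sigma\tau)-\phi_r(\sigma)-\phi_r(\tau)$ lies in
$\sum_s\A_{r-s}\otimes\A_s$.  Expand $\phi_r$ in reduced
monomials for $D$; there is no constant term.  The
contribution of $\chi^{\alpha}$ to this function is a
multiple of
\[\sum_{\alpha'+\alpha''=\alpha,\;\alpha',\alpha''\not=0}
\;\prod_i\binom{\alpha_i}{\alpha_i'}\cdot
\chi^{\alpha'}\otimes\chi^{\alpha''}.\]
The binomial coefficients are nonzero in $k$, and different
$\alpha$ involve different basis elements.  So every monomial
of degree at least 2 which occurs in $\phi_r$ has weight at
most $r$.  Thus $\phi_r\equiv\chi\pmod{\A_r}$ for some
$\chi\in V^*$.

     Suppose that $\chi\notin D_r$, and choose
$a\in D_r^{\perp}$ with $\chi(a)=1$.  Let $\Psi\in\Ibar$ be
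the element with linear part $a$ which annihilates all
reduced monomials of degree at least 2.  Then $\Psi$
annihilates $\A_r$, and $\langle\Psi,\phi_r\rangle=1$.  Let
$J\subset\Ibar$ be the image of the ideal
$\{\lambda\in I:\vh(\lambda)>r\}$.  By (\ref{perp}) the image
of $J$ in $\Ibar/\Ibar^2=V$ is $D_r^{\perp}$, so
$\Psi\in\Ibar^2+J$.

     Put $d=\dim D_r$.  Then $1\le d\le n-1$, and $r<p^db$ by
(\ref{ell}).  Choose $H\le G$ of order $p^d$ with
$V=(k\otimes H)\oplus D_r^{\perp}$.  Then $\Ibar_H$ maps onto
$\Ibar/(\Ibar^2+J)$.  Since $\Ibar$ is nilpotent, $\Ibar_H$
maps onto $\Ibar/J$.  Hence there is $\mu\in\Ibar_H^2$ with
$\mu\equiv\Psi\pmod{J}$.  By (\ref{shift}) and (\ref{others})
we have $\langle\mu,\phi_r\rangle=1$, and $\mu$ annihilates
$\phi_s^{(m)}$ for $s\le r$ and $(s,m)\not=(r,1)$.  Therefore
\begin{equation} \label{der}
\sum_{\sigma\in H}\mu_{\sigma}(1+x(\sigma))^m\equiv m\pi^r
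\pmod{\M_L^{r+1}}\qquad(m\ge0).
\end{equation}

     We claim that $r<b+M_d$ if $\ch(K)=0$.  If $p>2$ or
$d\le n-2$ then $E>2p^db$ by (\ref{E}), so $M_d>p^db>r$.  Now
let $p=2$ and $d=n-1$.  Then $M_d>E/2>2^{n-2}b$, so we may
assume $r\ge2^{n-2}b$.  By (\ref{ell}) we then have
$\ell_j(a)=0$ for $0\le j\le n-2$.  By (\ref{perp}) there is
$\lambda=\sum\lambda_{\sigma}(\sigma-1)\in I$ with linear part
$a$ and $\vh(\lambda)>r$.  Since $(\sigma-1)^2=-2(\sigma-1)$
we have $\lambda^2=2\lambda'$, where $\lambda'\in I$ has
linear part
$a'=\sum\overline{\lambda}_{\sigma}^{\,2}\otimes\sigma$.  This
is the image of $a$ under the Frobenius of $k$, so
$a'\not=0$.  We have $\ell_{j+1}(a')=\ell_j(a)^2=0$ for
$0\le j\le n-2$.  Hence $\ell_0(a')\not=0$ and
$\vh(\lambda')=b$.  It follows that $2r<\vh(\lambda^2)=E+b$,
which proves the claim.

     If $\ch(K)=0$ let $H$ act on $k((t))$ as in
Lemma~\ref{model}.  If $\ch(K)=p$ let $t=\pi$, so that
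$k((t))=L$.  In both cases (\ref{der}) gives
$\mu(t^m)\equiv mt^{m+r}\pmod{t^{m+r+1}}$.  The elements
$\mu(t^m)$ with $0<m<p^d$ and $p\nmid m$ have distinct
valuations modulo $p^d$, so they are linearly independent
over $k((t))^H$.  By the normal basis theorem we get
$\dim_k\mu k[H]\ge p^d-p^{d-1}$.  This contradicts
Lemma~\ref{carlson}, so $\chi\in D_r$ and $\phi_r\in\A_r$.
\qed

\begin{cor} \label{dual}
We have $V_{r+1}=D_r^{\perp}$ for all $r\ge0$.  Thus the
number of refined breaks which are at most $r$, counted with
multiplicity, is $\dim D_r$.
\end{cor}

\proof Since $D_N=V^*$ we may assume $r\le N$.  Every element
of $\Theta_a-1+I^{\kappa}$ has linear part $a$, so
$V_{r+1}\subset D_r^{\perp}$ by (\ref{perp}).  The opposite
inclusion follows from Lemma~\ref{mono}(b),
Proposition~\ref{key}, and (\ref{shift}). \qed \medskip

\begin{remark}
It follows that $b_0=b<b_1$, and by (\ref{ell}) that
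$b_j\le p^jb$; in characteristic $p$ this bound is proved in
\cite{EK}.  Let $n=2$.  In \cite{keat} the break $b_*$ is
defined as $\vh(\Theta_a-1)$ for a certain $a\not=0$ with
$\ell_0(a)=0$.  Since $\vh\ge pb\ge b_1$ on $I^p$ we have
$b_*=b_1$.
\end{remark}

\section{Eisenstein polynomials}

In this section we compute the refined breaks less than $pb$
for an arbitrary $L/K$.  Let $g(X)$ be the minimum polynomial
of $\pi$ over $K$.  For $0\le j\le n$ let $h_j\in\OO_L$ be
the coefficient of $Z^{p^j}$ in
\[\pi^{-p^n(b+1)}g(\pi+\pi^{b+1}Z)
=\prod_{\sigma\in G}(Z-z(\sigma)),\]
and set $P(Z)=\sum_{j=0}^nh_jZ^{p^j}$.  Then $h_n=1$ and
$h_0$ is a unit.  Let $\omega_j$ be the Teichm\"uller
representative of the residue of $h_j$, and let $\theta$ be
the unique element of $1+\M_L$ with
$\theta^{p^n-1}=h_0/\omega_0$.  For $1\le m<p^j$ we have
$v(f_m)\ge i_{j-1}\ge(p^n-p^j)b+(p-1)b$.  Hence (\ref{prep})
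gives
\begin{equation} \label{hj}
h_j\equiv U(0)\Phi_{p^j}\pmod{\M_L^{(p-1)b}}.
\end{equation}

\begin{theorem} \label{small}
Let $L/K$ be a totally ramified $(\Z/p\Z)^n$-extension,
$n\ge2$, whose only ramification break is $b$.  For
$1\le t\le(p-1)b$, the number of refined breaks less than
$b+t$ is the dimension of the $k$-span of the roots of $P$ in
$\OO_L/\M_L^t$.  Moreover,
\[b_1=b+\min\Bigl(\{(p-1)b\}\cup
\{v(h_j-\omega_j\theta^{p^n-p^j}):0<j<n\}\Bigr).\]
\end{theorem}

\proof For $\phi:G\ra k$ define
$\lin(\phi)(\sigma)=-\sum_{c=1}^{p-1}c^{-1}\phi(\sigma^c)$.
The operator $\lin$ is $k$-linear and commutes with $p$th
powers.  It fixes the elements of $V^*$ and kills the
products of $d$ elements of $V^*$ for $2\le d<p$.  Let
$r<pb$.  The products which span $\A_r$ have fewer than $p$
factors, so $\lin(\A_r)=D_r$.  For the same reason
Proposition~\ref{key} gives $\lin(\phi_r^{(m)})=0$ for
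$m\ge2$.  Since $D_r\subset\F_r\subset\A_r$, it follows that
$D_r$ is spanned by the $\lin(\phi_s)$ with $s\le r$.  Define
$\xi:G\ra\OO_L/\M_L^t$ by
\[\xi=\sum_{s=0}^{t-1}\lin(\phi_{b+s})\pi^s.\]
Since row rank equals column rank, the span of $\xi(G)$ has
the same dimension as $D_{b+t-1}$.

     Apply $\lin$ to the coefficients of the identity
$\sum\Phi_mz^m\equiv0\pmod{\M_L^t}$.  Suppose $m$ is not one
of $1,p,\dots,p^n$.  If $p\mid m$ then $v(\Phi_m)\ge pb>t$.
If $p\nmid m$ then $v(\Phi_m)\ge(m-1)b$, so $\Phi_mz^m$
modulo $\M_L^t$ involves only the $\phi_s^{(m)}$ with
$s<b+t\le pb$, and these are killed by $\lin$.  Therefore
$\sum_j\Phi_{p^j}\xi^{p^j}=0$, and $P(\xi(\sigma))=0$ by
(\ref{hj}).  The $\xi(\sigma)$ are distinct modulo $\M_L$.
Hence $P(Z)\equiv\prod_{\sigma}(Z-\xi(\sigma))$, and the
$\xi(\sigma)$ are all the roots of $P$ in $\OO_L/\M_L^t$.
The first statement now follows from Corollary~\ref{dual}.

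     Thus $b_1\ge b+t$ if and only if $\xi=\vartheta\ell_0$
for some $\vartheta\in1+\M_L$.  By the factorization of $P$,
the equation $\xi=\vartheta\ell_0$ is equivalent to
\[h_j\equiv\omega_j\vartheta^{p^n-p^j}\pmod{\M_L^t}
\qquad(0\le j<n).\]
The congruence for $j=0$ says that
$\vartheta\equiv\theta\pmod{\M_L^t}$.  Since $b<b_1\le pb$ we
get the formula for $b_1$. \qed

\begin{cor} \label{second}
If $i_j\not=p^nb-p^jb$ for $0<j<n$ then
\[b_1=\min\{i_j-p^nb+p^jb+b:0<j<n\}.\]
\end{cor}

\proof Set $\epsilon_j=i_j-p^nb+p^jb>0$.  By Lemma~\ref{fm} we
have $v(\Phi_{p^j})\ge\epsilon_j$, with equality if $j\in S$.
If $j\notin S$ then $i_j=i_{j-1}$, so $\epsilon_j\ge(p-1)b$.
Hence (\ref{hj}) gives $\omega_j=0$ and
$\min\{(p-1)b,v(h_j)\}=\min\{(p-1)b,\epsilon_j\}$.  Finally,
$\epsilon_1\le(p-1)b$ because $i_1\le i_0$. \qed

\begin{cor} \label{ranktwo}
Let $n=2$.  If $i_1\not=p^2b-pb$ then $b_*=i_1-p^2b+pb+b$.
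Suppose $i_1=p^2b-pb$, and let $g_p$ be the coefficient of
$X^p$ in $g(\pi+X)$.  Then $u=g_p^{p+1}/g'(\pi)^p$ is a unit,
and
\[b_*=\min\{pb,\;b+v(u-\omega)\},\]
where $\omega$ is the Teichm\"uller representative of the
residue of $u$.
\end{cor}

\proof The first case is contained in Corollary~\ref{second}.
In the second case $1\in S$, so $h_1$ is a unit by
Lemma~\ref{fm}(b) and (\ref{hj}).  We have
$u=h_1^{p+1}/h_0^p$.  Hence $u/\omega=u_1^{p+1}$, where
$u_1=h_1/(\omega_1\theta^{p^2-p})\in1+\M_L$.  Therefore
$v(u-\omega)=v(u_1-1)=v(h_1-\omega_1\theta^{p^2-p})$, and
Theorem~\ref{small} applies. \qed

\section{Optimal words}

In this section we compare the refined breaks with the
integers $B_m$ defined in (\ref{B}).  Put
$\delta_j=i_0-i_j$, so that $T_j(r)=p^jr-\delta_j$.  By
Lemma~\ref{fm}(c) we have $0\le\delta_j\le(p^j-1)b$.  Hence
$T_j(r)\ge r$ for $r\ge b$.  For $j\ge1$ equality holds only
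if $r=b$ and $i_j=p^nb-p^jb$.  In particular the minimum in
(\ref{B}) exists and $B_0=b$.  The definition gives
\begin{equation} \label{rec}
B_{m+j}\le T_j(B_m)\quad(0\le j<n),\qquad B_{m+1}\le pB_m.
\end{equation}
Thus $B_m\le N$ for all $m$.

\begin{lemma} \label{words}
We have $B_m<pB_{m-1}$ if and only if $p\nmid B_m$.  If $w$
is an optimal word with $p\nmid\beta(w)$ then all the letters
of $w$ lie in $S$.
\end{lemma}

\proof Let $w$ be optimal with $|w|\equiv m\pmod{n}$.  Suppose
$w$ has a letter $j\notin S$.  Form $w'$ by replacing this
letter with $j-1$, or deleting it if $j=1$.  Since
$\delta_j=\delta_{j-1}$ we have $T_j(r)\ge pT_{j-1}(r)$.  We
also have $T_i(pr)\ge pT_i(r)$ for all $i$.  Hence
$B_m=\beta(w)\ge p\beta(w')\ge pB_{m-1}$, and $B_m=pB_{m-1}$
by (\ref{rec}).  Suppose instead that all the letters of $w$
lie in $S$.  By Lemma~\ref{fm} we have $T_j(r)\equiv b\pmod{p}$
for $j\in S$ and $r\in\Z$.  So
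$B_m\equiv b\not\equiv0\pmod{p}$, and therefore
$B_m<pB_{m-1}$. \qed \medskip

     Until Theorem~\ref{main} we assume
\begin{equation} \label{nondeg}
i_j\not=p^nb-p^jb\qquad(0<j<n).
\end{equation}
Then each letter strictly increases the value of a word, so
there are finitely many words with a given value.  For
$1\le j\le n$ let $\gamma_j\in k$ be the residue of
$-\pi^{\delta_j}f_{p^j}/f_1$.  By Lemma~\ref{fm} we have
$\gamma_j\not=0$ for $j\in S\cup\{n\}$.  For
$w=(j_1,\dots,j_t)$ set
\[\gamma_w=\gamma_{j_1}\gamma_{j_2}^{p^{j_1}}\cdots
\gamma_{j_t}^{p^{j_1+\dots+j_{t-1}}}.\]

     Write each $m\ge2$ as $m=p^jm'$ with
$j=\min\{v_p(m),n\}$.  Let $a_{m,\nu}\in k$ be the coefficient
of $\pi^{\nu+(m-1)b}$ in the image of $-\Phi_m/\Phi_1$ in
$\OO_L/\M_L^{N+1}$.  Then $a_{m,\nu}=0$ for $\nu<-\delta_j$,
and $a_{p^j,-\delta_j}=\gamma_j$.  We have
$z=-\sum_{m\ge2}(\Phi_m/\Phi_1)(z^{m'})^{p^j}$.  Comparing
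coefficients of $\pi^{r-b}$ gives
\begin{equation} \label{coeff}
\phi_r=\sum_{m\ge2}\;\sum_{\substack{s\ge m'b\\T_j(s)\le r}}
a_{m,r-p^js}\bigl(\phi_s^{(m')}\bigr)^{p^j}
\qquad(b\le r\le N).
\end{equation}
By (\ref{nondeg}), for $r=b$ this reads
$\ell_0=\gamma_n\ell_n$.  Hence the line $k\ell_m$ depends
only on $m$ modulo $n$.

     Let $D_r'$ be the span of the $\ell_m$ with $B_m\le r$.
By (\ref{rec}) this defines a $p$-filtration $D'$.  We form
monomials for $D'$ using the basis $\ell_0,\dots,\ell_{n-1}$,
in which $\ell_m$ has weight $B_m$.  Set
\[\A_r'=\A_r(D'),\qquad
\CC_r=\A_{r-1}'+\sum_{s+t=r}\A_s'\A_t'.\]

\begin{lemma} \label{indec}
If $p\mid r$ then $\A_r'=\CC_r$.  If $p\nmid r$ then the
$\ell_m$ with $0\le m<n$ and $B_m=r$ form a basis for
$\A_r'/\CC_r$.
\end{lemma}

\proof We use the basis for $\A_r'$ given by Lemma~\ref{mono}.
The space $\CC_r$ contains all its elements except possibly
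the $\ell_m$ with $B_m=r$.  If $p\mid r$ it contains these as
well, since then $r=pB_{m-1}$ by Lemma~\ref{words} and
$\ell_m\in k\ell_{m-1}^p$.  Let $p\nmid r$, and consider a
monomial of degree at least 2 and weight at most $r$.  The
relations $\ell_i^p\in k\ell_{i+1}$ turn it into a multiple
of a single reduced monomial, and the weight does not
increase along the way.  If the result is $\ell_m$ then the
preceding stage was $\ell_{m-1}^p$.  Thus
$B_m\le pB_{m-1}<r$, and the lemma follows. \qed

\begin{prop} \label{lead}
For $b\le r\le N$ we have $\phi_r\in\A_r'$ and
\[\phi_r\equiv\sum_{\beta(w)=r}\gamma_w\ell_{|w|}
\pmod{\CC_r}.\]
\end{prop}

\proof We first observe that for $s\ge b$ and $0\le j\le n$,
raising to the power $p^j$ maps $\A_s'$ into $\A_{T_j(s)}'$
and $\CC_s$ into $\CC_{T_j(s)}$.  For $j<n$ this follows from
(\ref{rec}) and the inequality $T_j(s)+T_j(t)\le T_j(s+t)$.
For $j=n$ the spaces $\A_s'$ and $\CC_s$ are even mapped into
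themselves, since $\ell_m^{p^n}\in k\ell_m$.

     The right side of the congruence lies in $\A_r'$, so it
suffices to prove the congruence.  We use induction on $r$.
For $r=b$ only the empty word occurs, and $\phi_b=\ell_0$.
Let $r>b$ and consider a term of (\ref{coeff}).  If $m'\ge2$
then $\phi_s^{(m')}$ is a sum of products of $m'$ functions
$\phi_t$ whose subscripts add up to $s\le r$.  Hence
$\phi_s^{(m')}\in\CC_s$, and the term lies in $\CC_r$.  If
$m'=1$ then $j\ge1$ and $s<r$, so $\phi_s\in\A_s'$.  In this
case the term lies in $\A_{r-1}'$ if $j=n$ or $T_j(s)<r$.
Therefore
\[\phi_r\equiv\sum_{\substack{0<j<n,\;s\ge b\\T_j(s)=r}}
\gamma_j\phi_s^{p^j}\pmod{\CC_r}.\]
Substituting the congruences for the $\phi_s$ completes the
induction. \qed \medskip

     For $0\le m<n$ let $\Sigma_m\in k\ell_m$ be the sum of
$\gamma_w\ell_{|w|}$ over the optimal words $w$ with
$|w|\equiv m\pmod{n}$.

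\begin{theorem} \label{criterion}
Assume (\ref{nondeg}), and let $B_0'\le\dots\le B_{n-1}'$ be
the integers $B_m$ in nondecreasing order.  Then
$b_m\ge B_m'$ for $0\le m<n$.  Equality holds for every $m$
if and only if the $B_m$ which are prime to $p$ are distinct
and $\Sigma_m\not=0$ whenever $p\nmid B_m$.
\end{theorem}

\proof Let $b\le r\le N$.  Proposition~\ref{lead} gives
\begin{equation} \label{chain}
D_r\subset\F_r\subset k\phi_r+\CC_r\subset\A_r'.
\end{equation}
Hence $D_r\subset\A_r'\cap V^*=D_r'$.  By Corollary~\ref{dual}
this gives the inequalities, and shows that they are all
equalities if and only if $D=D'$.

     If $\beta(w)=r$ and $w$ is not optimal then
$\ell_{|w|}\in\A_{r-1}'$.  Thus
$\phi_r\equiv\sum_{B_m=r}\Sigma_m\pmod{\CC_r}$.  By
Lemma~\ref{indec}, the condition in the theorem therefore
says that $\A_r'=k\phi_r+\CC_r$ for $b\le r\le N$.  If $D=D'$
this holds by (\ref{chain}), because $\A_r'=D_r'+\CC_r$.
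Conversely, suppose that it holds.  Since $\phi_r\in\A_r$ by
Proposition~\ref{key}, induction on $r$ gives
$\A_r'\subset\A_r$ for $r\le N$.  Intersecting with $V^*$ we
get $D_r'\subset D_r$, so $D=D'$. \qed \medskip

     In order to show that our hypothesis is sharp we need to
know that the indices put no constraint on the nonzero
residues $\gamma_j$.

\begin{lemma} \label{realize}
Assume (\ref{nondeg}) and let $k$ be algebraically closed.
Then every element of $(k^{\times})^{S\cup\{n\}}$ is the tuple
$(\gamma_j)_{j\in S\cup\{n\}}$ attached to a uniformizer of
some totally ramified $(\Z/p\Z)^n$-extension $L'/K$ which has
$b$ as its only break and the same indices as $L/K$.
\end{lemma}

\proof Replace the nonzero $c_h$ in (\ref{expand}) by arbitrary
nonzero Teichm\"uller representatives $c_h'$.  The series
$\sum c_h'X^{h+p^n}-\pi_K$ is a unit times an Eisenstein
polynomial of degree $p^n$.  Let $\pi'$ be a root of this
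polynomial and set $L'=K(\pi')$.  The indices depend only on
which coefficients are nonzero, so $L'/K$ has the same
indices as $L/K$.  From here on $f$ and $\Phi$ refer to
$\pi'$.  Since the indices are finite, the proofs of
Lemma~\ref{fm}(a),(b) apply to $f$.  For $j\in S\cup\{0,n\}$
let $\rho_j\in k^{\times}$ be the residue of
$(\pi')^{-i_j}f_{p^j}$.  By (\ref{nondeg}) the series $\Phi$
is integral with reduction $\rho_0Z+\rho_nZ^{p^n}$.  So
Hensel's lemma gives $p^n$ roots $Z\in\OO_{L'}$ with distinct
residues, and hence $p^n$ conjugates $\pi'(1+(\pi')^bZ)$ of
$\pi'$.  Thus $L'/K$ is Galois and $b$ is its only break.  In
particular its group is elementary abelian.

     By the proof of Lemma~\ref{fm}(b), $\rho_j$ comes from a
single term of $f_{p^j}$, whose subscript $h$ satisfies
$i_j=h+(j'-j)E$ with $j'=\min\{v_p(h+p^n),n\}\ge j$.  Suppose
$j'>j$.  If $j'<n$ or $j'\ge j+2$ then (\ref{E}) and
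Lemma~\ref{fm}(c) give $i_j>2(p^n-p^{n-1})b>i_0$, which is
impossible.  So $j=n-1$, $h=0$, and $i_{n-1}=E$.  In this
exceptional case $\rho_{n-1}$ is a fixed nonzero multiple of
the residue of $(c_0')^{e+1}$, because
$p(\pi')^{-E}\equiv p\pi_K^{-e}(c_0')^e\pmod{\M_{L'}}$.  In
all other cases $\rho_j$ is a fixed nonzero multiple of the
residue of $c_{i_j}'$.  We have $\gamma_j=-\rho_j/\rho_0$.  If
the exceptional case occurs we first choose $c_0'$ to give
$\gamma_{n-1}/\gamma_n$ the required value.  We then choose
$c_{i_0}'$ to adjust $\gamma_n$, and the remaining $c_{i_j}'$
to adjust the remaining $\gamma_j$. \qed \medskip

     We can now prove our main result.

\begin{theorem} \label{main}
Let $K$ be a complete discretely valued field with perfect
residue field $k$ of characteristic $p$.  Let $L/K$ be a
totally ramified $(\Z/p\Z)^n$-extension, $n\ge2$, whose only
ramification break is $b$.

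(a) If the indices of inseparability of $L/K$ are tie-free
then the refined breaks of $L/K$ are $B_0,\dots,B_{n-1}$, in
some order.

(b) If the indices are not tie-free and $k$ is algebraically
closed, then the conclusion of (a) fails for some totally
ramified $(\Z/p\Z)^n$-extension of $K$ with the same break
and the same indices as $L/K$.
\end{theorem}

\proof Suppose $i_j=p^nb-p^jb$ for some $0<j<n$.  Then the
empty word and the word $(j)$ are both optimal with value
$b$, so the indices are not tie-free.  Since $B_0=B_j=b$ and
$b_1>b$, the conclusion of (a) fails for $L/K$ itself.  Hence
we may assume (\ref{nondeg}).

     If the indices are tie-free then the $B_m$ which are
prime to $p$ are distinct, and for each of them $\Sigma_m$ has
a single term $\gamma_w\ell_{|w|}$.  The letters of $w$ lie in
$S$ by Lemma~\ref{words}, so $\gamma_w\not=0$.  Thus (a)
follows from Theorem~\ref{criterion}.

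     Now let $w\not=w'$ be optimal words whose common value is
prime to $p$.  If $|w|\not\equiv|w'|\pmod{n}$ then the
conclusion of (a) fails for $L/K$ by Theorem~\ref{criterion}.
Suppose $|w|\equiv|w'|\equiv m\pmod{n}$.  Using
Lemma~\ref{words} and the relations
$\ell_{i+n}=\gamma_n^{-p^i}\ell_i$ we write $\Sigma_m$ as
$\ell_m$ times a Laurent polynomial in the $\gamma_j$,
$j\in S\cup\{n\}$, which depends only on the indices.
Different words contribute different monomials, since for
$j\in S$ the base-$p$ digits of the exponent of $\gamma_j$
record the partial sums which precede the occurrences of the
letter $j$.  A Laurent polynomial with at least two terms is
not a unit, so it has a zero in $(k^{\times})^{S\cup\{n\}}$.
By Lemma~\ref{realize} there is an extension with the same
break and indices for which $\Sigma_m=0$.
Theorem~\ref{criterion} now gives (b). \qed \medskip

     The hypothesis can often be verified by congruences
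alone.

\begin{cor}
Suppose that $p^{j+1}\nmid i_j+p^jb$ for every $0<j<n$ such
that $i_j<i_{j-1}$.  Then the refined breaks of $L/K$ are
$B_0,\dots,B_{n-1}$.
\end{cor}

\proof We have $T_j(r)-b=p^j(r-b)+(i_j+p^jb-p^nb)$.  Hence if
$j\in S$ and $r\equiv b\pmod{p}$ then $v_p(T_j(r)-b)=j$, by
Lemma~\ref{fm}(b) and the hypothesis.  So the value of a word
with letters in $S$ determines whether it is empty, and if
not, determines its first letter.  By induction it determines
the whole word.  Lemma~\ref{words} shows that the indices are
tie-free. \qed \medskip

\begin{remark}
Deleting letters does not increase the value of a word.  Hence
for $n=3$ we have
\[B_1=\min\{T_1(b),\,T_2(T_2(b))\},\qquad
B_2=\min\{T_2(b),\,T_1(T_1(b))\}.\]
In this rank the hypothesis (\ref{nondeg}), which determines
$b_1$ by Corollary~\ref{second}, does not suffice for the
indices to determine $b_2$.  Let $\ch(K)=p$, let $k$ be
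algebraically closed, and let $b>p^3$ be prime to $p$.  Set
\[i_0=(p^3-1)b,\quad i_1=(p^3-p)b+p^3,\quad
i_2=(p^3-p^2)b+p^3+p^4.\]
As in the proof of Lemma~\ref{realize}, the equation
$\pi_K=\pi^{p^3}(1+c\pi^{i_2}+c'\pi^{i_1}+\pi^{i_0})$ with
$c,c'\in k^{\times}$ defines a $(\Z/p\Z)^3$-extension with
break $b$ and these indices.  Here $B_1=b+p^3$, and
$B_2=b+p^3+p^4$ is the value of both $(2)$ and $(1,1)$.  We
have $b_1=B_1$ by Corollary~\ref{second}.  By
Theorem~\ref{criterion} we have $b_2=B_2$ if
$\gamma_2+\gamma_1^{p+1}\not=0$, and $b_2>B_2$ otherwise.
Both cases occur as $c$ varies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{new} N. P. Byott and G. G. Elder, New ramification
breaks and additive Galois structure, J. Th\'eor.\ Nombres
Bordeaux {\bf 17} (2005), 87--107.

\bibitem{necessity} N. P. Byott and G. G. Elder, On the
necessity of new ramification breaks, J. Number Theory
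{\bf 129} (2009), 84--101.

\bibitem{carl} J. F. Carlson, The varieties and the cohomology
ring of a module, J. Algebra {\bf 85} (1983), 104--143.

\bibitem{del} P. Deligne, Les corps locaux de
caract\'eristique $p$, limites de corps locaux de
caract\'eristique 0, in: Repr\'esentations des groupes
r\'eductifs sur un corps local, Hermann, Paris, 1984,
119--157.

\bibitem{EK} G. G. Elder and K. Keating, Refined ramification
breaks in characteristic $p$, arXiv:1812.11660.

\bibitem{FV} I. B. Fesenko and S. V. Vostokov, Local Fields
and Their Extensions, 2nd ed., Amer.\ Math.\ Soc.,
Providence, 2002.

\bibitem{fried} M. Fried, Arithmetical properties of function
fields II, The generalized Schur problem, Acta Arith.\
{\bf 25} (1973/74), 225--258.

\bibitem{FP} E. M. Friedlander and J. Pevtsova,
Representation-theoretic support spaces for finite group
schemes, Amer.\ J. Math.\ {\bf 127} (2005), 379--420.

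\bibitem{heier} V. Heiermann, De nouveaux invariants
num\'eriques pour les extensions totalement ramifi\'ees de
corps locaux, J. Number Theory {\bf 59} (1996), 159--202.

\bibitem{elem} K. Keating, Indices of inseparability for
elementary abelian $p$-extensions, arXiv:1205.2517.

\bibitem{keat} K. Keating, Indices of inseparability and
refined ramification breaks, arXiv:1306.5422.

\end{thebibliography}

\end{document}
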